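\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wL}{\widetilde{L}}

\title[The figure-eight sibling embeds but does not bound]
{The figure-eight sibling embeds geodesically but does not bound: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolpakov, Reid and Riolo that the
figure-eight knot sibling embeds geodesically but does not bound geometrically.
Both assertions are read off from the symmetries of a simplex, with no use of
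arithmetic groups, subgroup separability or computers. We also recover their
results on trace fields of odd degree and on embeddings of minimal volume.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, a hyperbolic manifold is connected, orientable and
complete, and has finite volume. A hyperbolic $3$-manifold \emph{embeds
geodesically} if it is isometric to a totally geodesic hypersurface of a
hyperbolic $4$-manifold. It \emph{bounds geometrically} if it is isometric to
the whole boundary of a hyperbolic $4$-manifold with totally geodesic boundary.

Doubling shows that the second property implies the first. Long and Reid
\cite{LR} found an obstruction to bounding for closed manifolds, while Slavich
\cite{S} proved that the figure-eight knot complement bounds. Kolpakov, Reid and
Riolo then separated the two properties for cusped $3$-manifolds. The purpose of
this note is to simplify the proof of their main theorem.

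\begin{theorem}[\cite{KRR}]\label{main}
The sibling $L$ of the figure-eight knot complement embeds geodesically, and it
does not bound geometrically.
\end{theorem}

The embedding is the harder half, and \cite{KRR} obtains it in two ways. The
first applies \cite{KRS}, which rests on the separability theorem of Bergeron,
Haglund and Wise \cite{BHW}. The second follows \cite{S}: a $4$-dimensional
triangulation is given by glueing tables, and its cycles of faces are traced one
at a time.

Our construction has a single glueing rule. We regard $L$ as the quotient by
$\Z_5$ of a double branched cover of the boundary of the $4$-simplex, and we do
the same thing with the $5$-simplex. The only difficulty is that $\Z_5$ then has
fixed points, and these disappear once we mark a vertex in each facet. The
verification comes down to the identity $(l\ i)(k\ l)(i\ k)=(k\ l)$ and the fact
that $5$ divides none of $1$, $2$ and $6$.

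The same description of $L$ shows that its cusp is hexagonal. As in \cite{KRR},
this prevents $L$ from bounding, because the cusp of a single-cusped boundary
must carry a glide reflection. We use the glide reflection directly, without
classifying flat manifolds. It also yields the second result of that paper.

\begin{theorem}[\cite{KRR}]\label{odd}
If a hyperbolic $3$-manifold with one cusp bounds geometrically, then its
invariant trace field has even degree.
\end{theorem}

Finally, we reprove the quantitative form of the embedding.

\begin{theorem}[\cite{KRR}]\label{vol}
For the figure-eight knot complement $K$ and for its sibling $L$, the least
volume of a hyperbolic $4$-manifold in which they embed geodesically is
$4\pi^2/3$.
\end{theorem}

For this we keep the arrangement of three cones used in \cite{S,KRR}. In those
papers the boundary of the resulting $4$-manifold is identified by computer and
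closed up component by component. Here one involution closes all of it, for $K$
and $L$ alike.

The polytope we use was studied by Kolpakov and Slavich \cite{KS}, and the
criterion for glueing it is Slavich's \cite{S}; we include its proof. The
five-fold cover of $L$ used below is the complement of the minimally twisted
five-chain link, in the description of \cite{DT,MPR}. Carrying a marked vertex
from simplex to simplex is the partial unfolding of Izmestiev and Joswig
\cite{IJ}.

Section~\ref{cusps} contains the obstruction and the proof of
Theorem~\ref{odd}. In Section~\ref{embed} we complete the proof of
Theorem~\ref{main} and then, independently, prove Theorem~\ref{vol}.

\section{Cusp sections}\label{cusps}

\subsection{Cusps of geometric boundaries}

Recall that each end of a hyperbolic manifold with totally geodesic boundary is
a warped product over a compact connected flat manifold with totally geodesic,
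possibly empty, boundary \cite[2.10]{GPS}.

\begin{prop}\label{glide}
Suppose that a single-cusped hyperbolic $3$-manifold bounds geometrically. Then
its cusp section can be written as $\C/\Lambda$, where
$\overline{\Lambda}=\Lambda$ and, for some $c\in\R$,
\[
2c\in\Lambda,\qquad \operatorname{Re}\lambda\neq -c\quad\text{for all }
\lambda\in\Lambda .
\]
In particular, $\Lambda$ is not invariant under multiplication by
$\omega=e^{2\pi i/3}$.
\end{prop}

\begin{proof}
The cusp section is the entire boundary of a section $F$ of an end of the
$4$-manifold. The universal cover of $F$ is a convex subset of $\R^3$ bounded by
disjoint planes. Since $F$ is compact, it is a slab $\C\times[-1,1]$, after
rescaling. The deck transformations that preserve each side form the lattice
$\Lambda$ of translations.

Since $\partial F$ is connected, some deck transformation $g$ exchanges the two
sides. It preserves orientation, so in a suitable coordinate
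$g(z,t)=(\bar z+c,-t)$ with $c\in\R$. Conjugating by $g$ gives
$\overline\Lambda=\Lambda$, and squaring it gives $2c\in\Lambda$. If
$\lambda\in\Lambda$ had real part $-c$, the deck transformation
$(z,t)\mapsto(\bar z+c+\lambda,-t)$ would fix $((c+\lambda)/2,0)$, which is
impossible. The last assertion follows because
$\operatorname{Re}(2c\omega)=-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
We use the same trace computation as \cite{KRR}. Since
$\overline\Lambda=\Lambda$, there are non-zero $u\in\Lambda\cap\R$ and
$v\in\Lambda\cap i\R$. Put the cusp at $\infty$ and another parabolic fixed
point at $0$. The fundamental group then contains
\[
a=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
b=\begin{pmatrix}1&v\\0&1\end{pmatrix},\quad
x=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\neq0 .
\]
The invariant trace field contains $\operatorname{tr}(a^2x^2)=2+4ut$ and
$\operatorname{tr}(b^2x^2)=2+4vt$, and hence $s=v/u$. As $s^2$ is real and $s$
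is not, $[\Q(s):\Q(s^2)]=2$.
\end{proof}

\subsection{The cusp of the sibling}\label{sibling}

For $i\in\Z_5$ and $\varepsilon=\pm$, let $T(i,\varepsilon)$ be a regular ideal
tetrahedron whose vertices are labelled by $\Z_5\smallsetminus\{i\}$. For each
$k\neq i$, glue the face of $T(i,\varepsilon)$ opposite $k$ to the face of
$T(k,-\varepsilon)$ opposite $i$, respecting labels. Around the edge whose labels
are the complement of $\{i,k,l\}$, the index runs through $i,k,l$ cyclically
while the sign alternates, so six tetrahedra meet there. Orienting the tetrahedra
as the facets of a $4$-simplex, we obtain a hyperbolic $3$-manifold $\wL$.

Every permutation of $\Z_5$ acts isometrically on $\wL$, preserving the signs.
The translations act freely, since they preserve the label set of no
tetrahedron, face or edge. The quotient $\wL/\Z_5$ consists of
$T_\pm=T(0,\pm)$, with the face of $T_+$ opposite $k$ glued to $T_-$ by
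\begin{equation}\label{phi}
\varphi\colon(a,b,c)\longmapsto(a-k,\,b-k,\,c-k)\pmod 5 .
\end{equation}
This is the sibling $L$. Indeed, renaming $1,2,3,4$ as $1,2,4,3$ in $T_+$ and as
$2,3,4,1$ in $T_-$ turns \eqref{phi} into its usual triangulation
\cite[(2)]{KRR}.

\begin{prop}\label{notbound}
The manifold $L$ does not bound geometrically.
\end{prop}

\begin{proof}
The glueings identify all ideal vertices with a given label, so $\wL$ has five
cusps, one for each label. The translations permute them simply transitively.
Hence $L$ has one cusp, isometric to the cusp of $\wL$ labelled $0$. The
permutation $(1\ 2\ 3)$ preserves this cusp, and rotates through $2\pi/3$ the
triangle that its section cuts from $T(4,+)$. The cusp lattice is therefore
invariant under $\omega$, and Proposition~\ref{glide} applies.
\end{proof}

\section{Embedding the sibling}\label{embed}

\subsection{The rectified 5-cell}

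Take a regular Euclidean $4$-simplex with labelled vertices, placed so that the
midpoints of its edges lie on the sphere at infinity of the Klein model. Their
convex hull $R$ is the \emph{ideal rectified $5$-cell} \cite[\S2]{KS}. Its
vertices are the unordered pairs of labels, and every permutation of the labels
is an isometry of $R$. There are two facets for each label $k$:
\begin{itemize}
\item the octahedron $O_k$, spanned by the pairs that avoid $k$;
\item the regular ideal tetrahedron $T_k$, spanned by the pairs that contain
$k$. We name its vertex $\{k,b\}$ by $b$.
\end{itemize}
The tetrahedra are pairwise disjoint in $\mathbb{H}^4$. For $k\neq a$, the facet
$O_k$ meets $T_a$ orthogonally, in the face of $T_a$ opposite $k$. Two octahedra
meet at angle $\pi/3$ in a triangle, which we call a \emph{ridge}. No three
octahedra meet in $\mathbb{H}^4$.

\begin{lemma}[{\cite[\S3]{S}}]\label{glue}
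Glue the octahedral facets of finitely many copies of $R$ in pairs, by maps
induced by bijections of the labels. Suppose that every cycle of ridges has
length six and that its return map is the identity. Then the result is a
hyperbolic $4$-manifold, possibly disconnected or non-orientable, whose boundary
is totally geodesic and is the union of the tetrahedral facets.
\end{lemma}

\begin{proof}
Consider a point lying on no tetrahedron. According as it lies on zero, one or
two octahedra of $R$, its neighbourhood after glueing is a ball, two half-balls,
or six wedges of angle $\pi/3$. In each case this is a hyperbolic ball. At a
point of a tetrahedron we get half of the same picture, cut along a hyperplane
orthogonal to the octahedra. Finally, choose small horoballs at the vertices of
$R$, invariantly under all permutations of the labels. The glueings match up
their boundaries, so the metric is complete.
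\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{notbound}, it remains to embed $L$. Let
$V=\Z_5\cup\{\infty\}$. For distinct $i,j\in V$ and $\varepsilon=\pm$, take a
copy $R(i,j,\varepsilon)$ of $R$ with label set $V\smallsetminus\{i\}$. We call
$j$ its \emph{mark}. For each $k\neq i$ glue, respecting labels,
\[
O_k\subset R(i,j,\varepsilon)\qquad\text{to}\qquad
O_i\subset R(k,j',-\varepsilon),
\]
where $j'$ is the image of $j$ under the transposition $(i\ k)$. This rule is
symmetric in the two copies. Call the resulting space $W$.

Go around the ridge $O_k\cap O_l$ of $R(i,j,\varepsilon)$. The first index runs
through $i,k,l$ cyclically and the sign alternates, so we meet six distinct
copies. Three steps move the mark by $(l\ i)(k\ l)(i\ k)=(k\ l)$, so six steps
restore it. The return map is the identity because labels are respected. Thus
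Lemma~\ref{glue} applies to $W$. We orient $W$ by orienting each
$R(i,j,\varepsilon)$ as the facet opposite $i$ of an oriented $5$-simplex with
vertex set $V$.

The translation $x\mapsto x+1$ of $V$, which fixes $\infty$, is an even
permutation. It induces an orientation-preserving isometry of $W$ of order five,
taking $R(i,j,\varepsilon)$ to $R(i+1,j+1,\varepsilon)$. Since $i$ and $j$ are
not both $\infty$, every orbit of copies has five elements. Each point of $W$
lies in exactly $1$, $2$ or $6$ copies, so no point is fixed. Hence $W/\Z_5$ is
an orientable manifold.

Now consider the ten facets $T_\infty\subset R(i,\infty,\varepsilon)$, where
$i\in\Z_5$. Their faces lie on the octahedra $O_k$ with $k\in\Z_5$, and crossing
these does not change the mark $\infty$. So these facets are glued to each other
exactly as the $T(i,\varepsilon)$ are in \S\ref{sibling}, and they form a
$\Z_5$-invariant boundary component $\wL$ of $W$. Therefore $L=\wL/\Z_5$ is a
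boundary component of $W/\Z_5$. It embeds geodesically in the double of the
connected component containing it.
\end{proof}

\begin{rem}
The marks serve only to make the action free. Without them, the translation would
fix the centres of the two copies with $i=\infty$.
\end{rem}

\subsection{Minimal volume}

By a \emph{pairing} we mean an involution $f$ of the set of ordered triples of
distinct elements of $\{1,2,3,4\}$ that commutes with reordering the entries.
Let $M_f$ be obtained from two regular ideal tetrahedra $T_\pm$ by glueing each
ordered face $x$ of $T_+$ to the face $f(x)$ of $T_-$. Each of these face maps
extends uniquely to a permutation of $\{1,2,3,4\}$.

The map $\varphi$ in \eqref{phi} is a pairing by odd permutations, and
$M_\varphi=L$. Gieseking's pairing
\[
\gamma\colon\quad(2,3,4)\leftrightarrow(4,3,1),\qquad
(1,2,4)\leftrightarrow(3,2,1)
\]
is by even permutations, and $M_\gamma=K$. (To get \cite[(1)]{KRR}, rename
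$1,2,3,4$ as $1,4,3,2$ in $T_+$ and as $4,2,1,3$ in $T_-$.) Exchanging $T_+$ and
$T_-$ is a free involution of $M_\gamma$, whose quotient is the Gieseking
manifold.

Let $\rho=(1\ 2)(3\ 4)$ act on triples entry by entry. Then
\begin{equation}\label{conj}
\varphi\rho\varphi=\gamma,\qquad \gamma\rho\gamma=\rho\gamma\rho .
\end{equation}
All four expressions are pairings, so it suffices to evaluate them at $(2,3,4)$
and $(1,2,4)$. Both sides of the first identity give $(4,3,1)$ and $(3,2,1)$,
and both sides of the second give $(3,1,4)$ and $(1,3,2)$.

\begin{proof}[Proof of Theorem~\ref{vol}]
A hyperbolic $4$-manifold $N$ has volume $\frac{4\pi^2}{3}\chi(N)$ by the
Gauss--Bonnet formula (see \cite{RT}), which gives the lower bound. For the upper
bound, let $f$ be $\varphi$ or $\gamma$, and put $h=f\rho f$. By \eqref{conj},
the pairing $h$ is $\gamma$ up to renaming the vertices.

Label $R$ by $0,1,2,3,4$. The \emph{cone} over $M_f$ consists of two copies of
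$R$, glued along $O_1,\dots,O_4$ by the permutations of $f$, extended by
$0\mapsto0$. Its facets $T_0$ form $M_f$. Its octahedra $O_k$ and ridges
$O_k\cap O_l$ with $k,l\neq0$ correspond to the faces and edges of $M_f$, so
these ridges satisfy the hypothesis of Lemma~\ref{glue}. Take two cones
$X=X_+\cup X_-$ and $Z=Z_+\cup Z_-$ over $M_f$, and a cone $Y=Y_+\cup Y_-$ over
$M_h$. Glue their six facets $O_0$ by $\rho$ and the identity, as in the cycle
\[
X_+\xrightarrow{\ f\ }X_-\xrightarrow{\ \rho\ }Z_-\xrightarrow{\ f\ }Z_+
\xrightarrow{\ \mathrm{id}\ }Y_-\xrightarrow{\ h\ }Y_+
\xrightarrow{\ \mathrm{id}\ }X_+ .
\]
Each ridge $O_0\cap O_k$ follows this cycle, with return map
$hf\rho f=h^2=\mathrm{id}$. By Lemma~\ref{glue} we get a connected manifold $W'$
with totally geodesic boundary, in which $X$ and $Z$ contribute two boundary
components isometric to $M_f$.

Give $X_+$ and $Y_-$ the orientation of $R$, and give $Z_+$ and $Y_+$ the
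opposite one. Extend these orientations over $X$ and $Z$. Then $X_-$ and $Z_-$
are oppositely oriented. As $\rho$ and $h$ are even, this orients $W'$.

Since $\rho$ and $h$ are involutions, the exchanges
$X_\pm\leftrightarrow Z_\pm$ and $Y_+\leftrightarrow Y_-$, respecting labels,
define an isometric involution $\tau$ of $W'$. It reverses orientation. We claim
that it has no fixed point on $\partial W'$.

If $p$ is fixed, then $\tau$ preserves the smallest ridge, octahedron or copy of
$R$ containing $p$. It preserves no copy of $R$. It acts freely on the part
$M_f\sqcup M_f\sqcup M_h$ of the boundary formed by the facets $T_0$, so it
preserves no face or edge there. Hence it preserves no $O_k$ or $O_k\cap O_l$
with $k,l\neq0$. Of the three remaining octahedra it exchanges two, and preserves
the octahedron $O$ between $X_-$ and $Z_-$. The four remaining ridges are
distinct faces of $O$. Thus $p\in O$, where $\tau$ acts as $\rho$. But
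$O\cap\partial W'$ consists of the four disjoint triangles $O_0\cap T_a$, and
$\rho$ preserves none of them. This proves the claim.

Identify each $p\in\partial W'$ with $\tau(p)$. Since $\tau$ is free and
orientation-reversing on $\partial W'$, the result is a hyperbolic $4$-manifold
without boundary. The two copies of $M_f$ become one embedded totally geodesic
hypersurface. The volume of $R$ is $2\pi^2/9$ \cite[Appendix A]{KS}, so the total
volume is $6\cdot2\pi^2/9=4\pi^2/3$.
\end{proof}

\end{document}
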